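# Absence of Bose-Einstein condensation for an interacting gas with a uniform field and impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interacting three-dimensional Bose gas resting on a floor is studied in the presence of a uniform field and of arbitrarily many impurities, including zero-range ones. It is proved that, at every positive temperature, the one-particle density matrix decays at least as a power of the horizontal distance, so that condensation does not occur. With one impurity, or a periodic array of them, the bound holds for every exponent below $1/(n\lambda_T^2)$, where $n$ is the number of particles per unit area and $\lambda_T$ is the thermal wavelength. Condensation is excluded at fixed particle number as well.

PACS numbers: 03.75.Hh, 05.30.Jp

Experiments on trapped atomic vapors have displayed both Bose-Einstein condensation (BEC) [1] and the quasi-long-range order that replaces it in flat clouds [2]. A gas held against a floor by a uniform field lies between these two situations. Soldati and Zannoni [3] argued that the ideal gas in such a field does not condense, with or without one contact impurity. Cavalcanti *et al.* [4] confirmed this for the clean gas, but found that a point impurity on the floor restores BEC, because its bound state opens a gap (see also [5]). They left open what happens when the particles interact.

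For interacting films, Bogoliubov's inequality excludes BEC [6] and gives logarithmic bounds on the correlations [7]. Power laws are known for lattice systems with bounded local observables [8], and exponential decay for the dilute two-dimensional gas at high enough temperature [9].

In this Letter we prove that the interacting gas in a uniform field has no condensate, whatever the impurities, and that its correlations obey a power law with an explicit exponent. The results are eqs. (24), (25) and (27). We know of no earlier power-law bound valid at all temperatures for interacting bosons in the continuum, even without field and impurities. The method is the complex rotation of McBryan and Spencer and of Koma and Tasaki [8]. Most of the work consists in controlling the unbounded particle density.

We begin with the one-particle Hamiltonian. In units $\hbar^2/2m=1$ it is $-\Delta+gz$, with $g>0$, and $\lambda_T^2=4\pi\beta$. A floor at $z=0$ makes it bounded from below. For a bounded open set $S$ in the horizontal plane, we include the impurities through the quadratic form

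$$h_S=t_S+gz+W,\qquad t_S[\psi]=\int|D\psi|^2,\qquad D\psi=\omega(\nabla-iA)(\psi/\omega),\tag{1}$$

closed on $\omega\,C_c^\infty(\Omega_S)$, where $\Omega_S=\Omega\cap(S\times\mathbb R)$. The data are the following.

- $\Omega$ is any relatively open subset of $\{z\ge0\}$. Its complement represents hard obstacles. The floor is of Neumann type where it belongs to $\Omega$, and of Dirichlet type elsewhere.
- $W$ is any bounded real potential.
- The weight $\omega\geq1$ describes contact impurities. These are vertical lines and points, uniformly separated and of finitely many species. Each species has a fixed profile, smooth off the impurity. At small distance $r$ it is proportional to $K_0(\sqrt{\alpha_0}\,r)$ for a line and to $e^{-\alpha r}/r$ for a point. Outside disjoint neighborhoods of the impurities, $\omega=1$.
- $A$ is a vector potential, smooth in $\Omega$. When $A\ne0$ we take $\omega=1$ and a Dirichlet floor.

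With the bounded choice $W=-\Delta\omega/\omega$ off the impurities, eq. (1) is the energy-form definition of the contact self-adjoint extensions [10]. One line gives the impurity of Ref. [3], and one point on a Neumann floor gives that of Ref. [4].

Divide the plane into unit cells, labelled by $i\in\mathbb Z^2$ with the maximum norm $|i|$. Let $\#S$ be the number of cells meeting $S$. All squares below are made of cells.

Only two properties of eq. (1) will be needed. The first is that a smooth function $\chi$, bounded and with bounded gradient, preserves the form domain, and

$$D(\chi\psi)=\chi D\psi+\psi\nabla\chi .\tag{2}$$

The second is the heat-kernel bound

$$\operatorname{Tr}e^{-\beta(t_S+gz/2)}\le C\,\#S .\tag{3}$$

To prove it for $A=0$, write $\psi=\omega f$. In a cube $q$ of side $s$, the mean $f_q$ of $f$ satisfies

$$|f(x)-f_q|\le C\int_q\frac{|\nabla f(y)|}{|x-y|^2}\,dy\le Cs\,\mathcal M(1_q|\nabla f|)(x),$$

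where $\mathcal M$ is the Hardy-Littlewood maximal operator. The singularities of $\omega^2$ are of type $\ln^2r$ and $r^{-2}$, so the product of the averages of $\omega^2$ and $\omega^{-2}$ over any cube is uniformly bounded. By Muckenhoupt's theorem $\mathcal M$ is then bounded on $L^2(\omega^2)$, which gives the weighted Poincaré inequality [11]

$$\int_q|f-f_q|^2\omega^2\le Cs^2\int_q|\nabla f|^2\omega^2 .$$

Given $E\geq1$, impose $f_q=0$ on the cubes of a grid of side $s\simeq(CE)^{-1/2}$ that cover $\Omega_S$ up to height $2E/g$. These are at most $C\,\#S\,E^{5/2}$ linear conditions, and under them $t_S+gz/2\ge E$. Min-max gives eq. (3). For $A\neq0$, the diamagnetic inequality [12] bounds the heat kernel pointwise by the one with $A=0$, so eq. (3) holds again.

Now we let the particles interact. The pair potential $v$ is even, bounded from below, and may take the value $+\infty$. We assume that, in a suitable unit of length and for some $0<\sigma<1$ and $b_0>0$,

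$$|v(x)|\le C|x|^{-3-\sigma}\quad(|x|\ge1),\qquad \sum_{k<l}v(x_k-x_l)\ge\sum_q\left(b_0N_q^2-b_1N_q\right).\tag{4}$$

From here on $q$ runs over the unit cubes, and $N_q$ is the number of particles in $q$. The second condition is superstability [13]. Hard spheres and Lennard-Jones atoms satisfy (4). So does any nonnegative potential with this decay that is bounded away from zero near the origin, however weak it is.

For a real auxiliary potential $U$, always with $|U|\le1$, define on Fock space

$$H_S(U)=\sum_k(h_S-\mu-U)_k+\sum_{k<l}v(x_k-x_l),\qquad P_S(U)=\beta^{-1}\ln\operatorname{Tr}e^{-\beta H_S(U)} .\tag{5}$$

In each particle-number sector the operator is defined by its form, on the closure of the form domain. The Gibbs state minimizes $F(\Gamma)=\operatorname{Tr}H_S(U)\Gamma+\beta^{-1}\operatorname{Tr}\Gamma\ln\Gamma$, and the minimum is $-P_S(U)$. Hence $P_S(U)$ is convex in $U$ and increasing in both $U$ and $S$. Constants $C$ never depend on $S$ or $U$. Except in the statements about periodic impurities, they depend on $\mu$ only through an upper bound.

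Let $X_i$ be the sum of $N_q^2$ over the cubes above the cell $i$. Every state $\Gamma$ of finite energy in $S$ obeys

$$F(\Gamma)\ge\frac{b_0}2\sum_i\langle X_i\rangle_\Gamma-C\,\#S .\tag{6}$$

Indeed, put $a_q=(b_1+\mu+\|W\|_\infty+2-gz_q/2)_+$, where $z_q$ is the height of the bottom of $q$. We have $b_0N_q^2/2\ge a_qN_q-a_q^2/2b_0$, and the sum of $a_q^2$ above a cell is bounded because $g>0$. Therefore

$$H_S(U)-\frac{b_0}2\sum_iX_i\ge\sum_k(t_S+gz/2+1)_k-C\,\#S .$$

By eq. (3), the free energy of the ideal gas on the right is at least $-C\,\#S$. This proves eq. (6), and shows that the Gibbs states exist for all $\beta$ and $\mu$.

We also need a bound on the interaction between cells. Let $\tilde v=|v|$ for $|x|\ge1$, and let $\tilde v$ be the negative part of $v$ for $|x|<1$. Using $2N_qN_{q'}\le N_q^2+N_{q'}^2$ and summing over heights,

$$\sum_{x_k\text{ above }i}\ \sum_{x_l\text{ above }j}\tilde v(x_k-x_l)\le C\,Y(i-j)(X_i+X_j),\qquad Y(i)=(1+|i|)^{-2-\sigma}.\tag{7}$$

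This kernel satisfies

$$\sum_iY(i)\min\{1,(1+|i|)/\ell\}\le C\ell^{-\sigma}.\tag{8}$$

The next step is to show that particles cannot pile up, not even on an attractive impurity. Local bounds of this kind were obtained for the homogeneous gas by path integrals [14]. We use localization in Fock space [15] instead.

Let $\Gamma$ be the Gibbs state of $H_S(U)$, and $m_i=\langle X_i\rangle_\Gamma$. For an integer $k\ge0$, choose smooth functions of the horizontal position with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_{1,2}|\le C$. We take $\chi_1=1$ near the closed cells $|i|\le k$, with support inside the square formed by the cells $|i|\le k+1$.

The isometry $\psi\mapsto\chi_1\psi\oplus\chi_2\psi$ lifts to an isometry from Fock space into its tensor square. Let $\Gamma_1,\Gamma_2$ be the two marginals of the image of $\Gamma$. Their reduced density matrices are those of $\Gamma$, multiplied in every variable by $\chi_1$ or $\chi_2$ respectively. We compare $F(\Gamma_1)+F(\Gamma_2)$ with $F(\Gamma)=-P_S(U)$.

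- By subadditivity, the sum of their entropies is at least the entropy of $\Gamma$.
- By eq. (2), the one-particle energy increases by the expectation of $|\nabla\chi_1|^2+|\nabla\chi_2|^2$. This is at most $C\sum_{|i|=k+1}m_i$.
- The interaction energy changes by $-\langle\sum_{l\ne l'}v(x_l-x_{l'})\chi_1^2(x_l)\chi_2^2(x_{l'})\rangle_\Gamma$, which is bounded above by means of eq. (7).

Applying eq. (6) to $\Gamma_1$, we obtain

$$F(\Gamma_2)+P_S(U)+\frac{b_0}2\sum_{|i|\le k}m_i\le C(k+1)^2+C\sum_{|i|\le k+1\le|j|}Y(i-j)(m_i+m_j).\tag{9}$$

The first two terms have a nonnegative sum, since $\Gamma_2$ is a trial state in $S$. Let $m^*$ be the largest value of $\sum m_i$ over squares of side $2\ell+1$. It is finite, and we place the origin at the center of a maximizing square.

Average eq. (9) over $\ell\le k<2\ell$. A given pair $(i,j)$ occurs for at most $\min\{\ell,1+|i-j|\}$ values of $k$. At fixed $j-i$, the sum of $m_i+m_j$ over $|i|\le2\ell$ is at most $8m^*$. Thus eq. (8) gives $b_0m^*/2\le C\ell^2+C\ell^{-\sigma}m^*$. Fixing $\ell$ large, we conclude that there is a constant $\bar n$ such that

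$$m_i\le\bar n\qquad\text{for all }i,\ S,\ U.\tag{10}$$

This bound makes the partition function local. First, since $N_q\le N_q^2$, the variational principle gives

$$|P_S(U)-P_S(U')|\le\bar n\sum_{i\text{ meeting }S}\ \sup_{\text{above }i}|U-U'| .\tag{11}$$

Second, for $k=0$ the state $\Gamma_2$ lives in $S$ minus one closed cell. By eqs. (9) and (10), removing that cell lowers $P_S$ by at most $C$. By iteration, for any finite union $B$ of closed cells,

$$0\le P_S(U)-P_{S\setminus B}(U)\le C\,\#B .\tag{12}$$

Third, let $S$ be the union of open sets $S_\nu$ at mutual distances at least $1$. Use the coupled and the decoupled Gibbs states as trial states for each other. Both obey eq. (10), so eq. (7) gives

$$\Big|P_S(U)-\sum_\nu P_{S_\nu}(U)\Big|\le C\,{\sum}'\,Y(i-j),\tag{13}$$

where the primed sum runs over pairs of cells meeting different sets $S_\nu$. Finally, let $Q$ be an open square of side $\ell$. Removing the ring of cells around $Q$ and using eqs. (12), (13) and (8), we find

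$$|P_S(U)-P_{S\cap Q}(U)-P_{S\setminus\bar Q}(U)|\le C\ell^{2-\sigma}.\tag{14}$$

We can now take the thermodynamic limit. We call the impurities *periodic* if, over every square avoiding a fixed bounded set, the data in eq. (1) agree up to a gauge transformation with data invariant under $\mathbb Z^2$. The clean gas with one impurity, or finitely many, is a special case.

For the invariant data and a horizontally periodic potential $u$, use eq. (14) to compare squares $Q_\ell$ and $Q_{\ell'}$ with a square of side $\ell\ell'$. This shows that the following limit exists, with the stated rate:

$$p(u)=\lim_{\ell\to\infty}\ell^{-2}P_{Q_\ell}(u),\qquad|\ell^{-2}P_{Q_\ell}(u)-p(u)|\le C\ell^{-\sigma}.\tag{15}$$

By convexity, the one-sided derivative $p'(u)=\lim_{\delta\downarrow0}[p(\delta u)-p(0)]/\delta$ exists for all bounded periodic $u$.

Let $\xi(x)$ be a smooth, horizontally periodic field of horizontal vectors, bounded and with bounded gradient. For a horizontal unit vector $e$ put $u_e=|e+\nabla(e\cdot\xi)|^2$, and define

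$$n=p'(1),\qquad n(\xi)=\frac1{2\pi}\int_{|e|=1}p'(u_e)\,de,\qquad n_*=\inf_\xi n(\xi)\le n(0)=n.\tag{16}$$

Here $n$ is the number of particles per unit floor area. At a first-order transition it is the larger of the coexisting values.

The quantity $n_*$ is the variational bound of Leggett and Saslow on the superfluid density [16], averaged over directions. If $p'(u)$ is the integral of $u$ against a density profile that varies horizontally, then $n_*<n$. The reason is that the part of $n(\xi)$ linear in $\xi$ is the integral of that profile against $\operatorname{div}\xi$.

Let us turn to the complex rotation. Let $\theta$ and $\varphi$ be smooth real functions, bounded and with bounded gradients, and write $\hat\theta=\sum_k\theta(x_k)$, and likewise $\hat\varphi$. Suppose that

$$U\ge\varphi/\beta+|\nabla(\theta+s\varphi)|^2\qquad\text{for }0\le s\le1 .\tag{17}$$

We claim that, in each sector of fixed particle number, the trace norm satisfies

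$$\big\|e^{\hat\theta+\hat\varphi}\,e^{-\beta H_S(0)}\,e^{-\hat\theta}\big\|_1\le\operatorname{Tr}e^{-\beta H_S(U)} .\tag{18}$$

The proof applies Davies' method of exponential weights [17] to several vectors at once. Put $\theta_t=\theta+t\varphi/\beta$ and $\mathcal G_t=e^{\hat\theta_t}e^{-tH_S(0)}e^{-\hat\theta}$. By eq. (2),

$$\operatorname{Re}\langle De^{\theta_t}\psi,De^{-\theta_t}\psi\rangle=\|D\psi\|^2-\|\psi\nabla\theta_t\|^2,$$

while all potentials commute with the rotation. So eq. (17) implies that every trajectory $\Psi(t)=\mathcal G_t\Psi$ satisfies

$$\frac d{dt}\|\Psi(t)\|^2\le-2H_S(U)[\Psi(t)]\qquad(0<t\le\beta).$$

Take $k$ orthonormal initial vectors and let $\mathsf M(t)$ be the Gram matrix of their trajectories. It is invertible because $\mathcal G_t$ is injective. At a given time, the derivative of $\ln\det\mathsf M$ is the sum of the derivatives of the squared norms of $k$ linear combinations that are orthonormal at that time. By min-max it is at most $-2(E_1+\dots+E_k)$, where $E_j$ are the lowest eigenvalues of $H_S(U)$.

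Choosing the leading right singular vectors of $\mathcal G_\beta$ as initial vectors, we get $\prod_{j\le k}s_j(\mathcal G_\beta)\le\prod_{j\le k}e^{-\beta E_j}$ for all $k$. For decreasing positive sequences, these inequalities between partial products imply the same inequalities between partial sums [18]. This is eq. (18).

We are now in a position to estimate the density matrix. The container has base $\Lambda=(0,L)^2$, with $L$ an integer. To treat both ensembles together, restrict the Gibbs state of $H_\Lambda(0)$ to a set $I$ of particle numbers having probability $\pi_I>0$. Let $\gamma_I$ be the one-particle density matrix of the normalized restricted state. Let $Z_I(U)$ be the restricted partition function, and put

$$\Phi_I(U)=\beta^{-1}\ln\frac{Z_I(U)}{Z_I(0)},\qquad\Phi(U)=P_\Lambda(U)-P_\Lambda(0).$$

Then $\Phi_I$ is convex, $\Phi_I(0)=0$, and $\Phi_I(U)\le\Phi(U)+\beta^{-1}\ln(1/\pi_I)$.

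Let $B,B'$ be squares of side $r$ with centers at distance $R$, and let $\rho,\rho'$ be the horizontal distances from these centers. Take $\varphi$ to be $r^{-2}$ times the sum of two nonnegative bump functions, one at each center. Each bump equals $1$ up to distance $r$, vanishes beyond $2r$, and has gradient at most $C/r$.

Let $f,f'$ be normalized orbitals supported above $B$ and $B'$. The operator $a^\dagger(f)a(f')$ conserves the number $k$ of particles above $B\cup B'$, and has norm at most $k$ at fixed $k$. Hence

$$\|a^\dagger(f)a(f')e^{-\hat\varphi}\|\le\sup_kke^{-k/r^2}\le r^2 .$$

If $\theta$ takes constant values $\theta_B,\theta_{B'}$ above the two squares, cyclicity of the trace gives in each sector

$$\operatorname{Tr}\big[a^\dagger(f)a(f')e^{-\beta H_\Lambda(0)}\big]=e^{\theta_B-\theta_{B'}}\operatorname{Tr}\big[a^\dagger(f)a(f')e^{-\hat\varphi}\,\mathcal G_\beta\big].$$

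Summing over $I$ and using eq. (18), we obtain for any $U$ obeying (17)

$$\|1_B\gamma_I1_{B'}\|\le r^2\exp\{\theta_B-\theta_{B'}+\beta\Phi_I(U)\},\tag{19}$$

where $1_B$ projects on the region above $B$.

It remains to choose $\theta$. We call $\eta>0$ *admissible* in either of two cases:

- $\eta\,\bar n\,\lambda_T^2<1$, for arbitrary impurities. We then take $\xi=0$.
- $\eta\,n_*\lambda_T^2<1$, for periodic impurities. We then fix $\xi$ with $\eta\,n(\xi)\lambda_T^2<1$.

Constants may now depend on $\eta$ and $\xi$. If $R<8r$, take $\theta=0$ and $J=0$. Otherwise define $J$ by $2^{J+1}r\le R<2^{J+2}r$, and put $r_j=2^jr$. Choose a smooth $0\le\tau\le1$, supported in $(r,r_J)$, equal to $1$ on $[r_1,r_{J-1}]$, and with $|\tau'(s)|\le C/s$. Set

$$\zeta(\rho)=\int_\rho^\infty\tau(s)\frac{ds}s,\qquad\theta_0=\eta[\zeta(\rho')-\zeta(\rho)],\qquad\theta=\theta_0+\xi\cdot\nabla\theta_0 .\tag{20}$$

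Then $\theta$ is constant above each square, and $\theta_{B'}-\theta_B\ge2\eta(J-2)\ln2$.

The two terms of $\theta_0$ have disjoint supports. Around the first center, with $e$ the radial direction, $|\nabla\theta|^2\le\eta^2\rho^{-2}u_e+C\rho^{-3}$, and $\nabla\theta$ vanishes unless $r<\rho<r_J$. The same holds around the second center. So condition (17) is met by

$$U=\sum_{\text{two centers}}\Big(\frac{V_{\rm in}}{r^2}+\sum_{j=0}^{J-1}\frac{V_j}{r_j^2}\Big),\qquad V_{\rm in}=C\,1_{\rho<2r},\qquad V_j=1_{r_j\le\rho<2r_j}\Big(\frac{\eta^2r_j^2}{\rho^2}u_e+\frac C{r_j}\Big).\tag{21}$$

The functions $V_{\rm in}$ and $V_j$ are uniformly bounded. Take $\delta>0$ so small that $\delta V_{\rm in},\delta V_j\le1$. We claim that $\delta$ and a length $r_*$ can be chosen so that, for every $L$ and every center,

$$\frac{\Phi(\delta V_j)}{\delta r_j^2}\le\frac{2\pi\eta\ln2}{\lambda_T^2}\qquad\text{whenever }r_j\ge r_* .\tag{22}$$

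In the first admissible case, eq. (11) bounds the left side by $2\pi\bar n\eta^2\ln2+O(1/r_j)$, which suffices.

In the periodic case, tile the plane with squares $Q$ of side $\ell=\lceil\sqrt{r_j}\,\rceil$. Use eq. (14) to split off, one after another, the squares that meet the support of $V_j$. The remainder does not feel $V_j$, so

$$\Phi(\delta V_j)\le\sum_Q[P_{\Lambda\cap Q}(\delta V_j)-P_{\Lambda\cap Q}(0)]+Cr_j^2\ell^{-\sigma}.$$

Some of these squares meet the edges of the annulus, the boundary of $\Lambda$, or the bounded set where periodicity fails. Their total area is $O(r_j\ell)$, so by eq. (11) they contribute $O(r_j\ell)$. On each other square in $\Lambda$, freezing $\rho$ and $e$ changes $V_j$ by $O(\ell/r_j)$ and leaves a periodic potential. Equations (11) and (15) then give

$$\frac{\Phi(\delta V_j)}{\delta r_j^2}\le\int_{1<|y|<2}\frac{p(\delta\eta^2|y|^{-2}u_{y/|y|})-p(0)}{\delta}\,d^2y+\frac{C}{\delta}\,r_j^{-\sigma/2}.\tag{23}$$

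We have used that the integrand is nonnegative to include the part of the annulus outside $\Lambda$. As $\delta\downarrow0$ the integral decreases to $2\pi n(\xi)\eta^2\ln2$, which is strictly less than the right side of eq. (22). Choosing first $\delta$ and then $r_*$ proves the claim.

All scales can now be combined by convexity. Enlarge $r_*$ so that $r_*^2\ge5/\delta$, and let $r\ge r_*$. Equation (21) expresses $U$ as a combination of the potentials $\delta V_{\rm in}$ and $\delta V_j$, with weights $1/(\delta r^2)$ and $1/(\delta r_j^2)$. The total weight is at most $5/(\delta r^2)\le1$, however many scales there are. In particular $U\le1$. Using eq. (11) for $V_{\rm in}$, eq. (22) for the $2J$ annuli, and $\lambda_T^2=4\pi\beta$, we find

$$\beta\Phi_I(U)\le C+\eta J\ln2+\frac{5\ln(1/\pi_I)}{\delta r^2}.$$

Inserting this in eq. (19), we arrive at the main result.

*Let $v$ satisfy (4), let $g>0$, let $\beta<\infty$ and $\mu$ be arbitrary, and let $\eta$ be admissible. There are constants $C$ and $r_*$, independent of $L$ and $I$, such that any two squares of side $r\ge\max\{r_*,\sqrt{\ln(1/\pi_I)}\}$ with centers at distance $R$ obey*

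$$\|1_B\gamma_I1_{B'}\|\le Cr^2(1+R/r)^{-\eta}.\tag{24}$$

*Admissible exponents exist for every arrangement of impurities allowed in eq. (1). For periodic impurities, and in particular for a single one, every $\eta<1/(n\lambda_T^2)$ is admissible.*

By the Penrose-Onsager criterion [19], BEC means that the largest eigenvalue $N_{\max}$ of $\gamma_I$ is of order $L^2$. Tile $\Lambda$ with squares of side $r$. Schur's test bounds $N_{\max}$ by $\max_B\sum_{B'}\|1_B\gamma_I1_{B'}\|$, which is at most $Cr^2(1+L/r)^{2-\eta}$ for $\eta<2$. In the grand canonical ensemble $\pi_I=1$, so $r$ can be kept fixed.

*In the grand canonical ensemble, for every admissible $\eta<2$,*

$$N_{\max}\le CL^{2-\eta}.\tag{25}$$

*No orbital, whether extended or bound to an impurity, is macroscopically occupied.*

Let us now fix the particle number $N$. Write $P(\mu)$ for $P_\Lambda(0)$ at chemical potential $\mu$. Assume $N\le n_1L^2$, where $n_1<\liminf_LL^{-2}P'(\mu_1)$ for some $\mu_1$. This only says that the container can sustain the density $n_1$.

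Without hard obstacles and with $A=0$, every $n_1$ qualifies. Indeed, placing single particles in well separated cubes gives $P(\mu)\ge L^2[n'\mu-C(n')]$ for any $n'$ and $\mu>0$, and convexity gives $P'(\mu)\ge[P(\mu)-P(0)]/\mu$.

We shall show that, for large $L$, there is a $\mu\le\mu_1+1$ for which

$$\ln(1/\pi_{\{N\}})\le C\varepsilon_L,\qquad\varepsilon_L=L^{2-\sigma/12}.\tag{26}$$

The argument combines Fisher's corridor construction [20] with a rounding step of Shapley-Folkman type. Remove a grid of corridors of width $d=\lceil L^{1/4}\rceil$, leaving $O(L^2/\ell^2)$ boxes $S_\nu$ of side at most $\ell=\lceil L^{1/3}\rceil$. By eqs. (12) and (13), this replaces $P(\mu)$ by $\sum_\nu P_{S_\nu}(0)$, with an error at most $CL^2(d/\ell+d^{-\sigma})\le C\varepsilon_L$.

Let $z_\nu(M)$ be the canonical partition function of $M$ particles in $S_\nu$. Equation (6), used at $\mu_1+2$, gives $z_\nu(M)e^{\beta\mu M}\le e^{C\ell^2-\beta M}$ for $\mu\le\mu_1+1$. Since $z_\nu(0)=1$, the largest of these terms have $M\le C\ell^2$, and their sum over all $M$ is at most $C\ell^2$ times the largest. Therefore

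$$\tilde P(\mu)=\sum_\nu\max_M\,[\mu M+\beta^{-1}\ln z_\nu(M)]$$

differs from $P(\mu)$ by at most $C\varepsilon_L$.

The function $\tilde P$ is convex and piecewise linear, and its slope is zero for very negative $\mu$. Its left slope at $\mu_1+1$ is at least $P'(\mu_1)-C\varepsilon_L>N$. So there is a $\mu\le\mu_1+1$ with $\sum M_\nu^-\le N\le\sum M_\nu^+$, where $M_\nu^\mp$ are the smallest and largest maximizers. Filling the boxes one at a time, we obtain integers $M_\nu^-\le M_\nu\le M_\nu^+$ with sum $N$, all but one of which are maximizers.

For the exceptional box, the lower bound on $v$ and eq. (3) give $z_\nu(M+1)\le C\ell^2e^{CM}z_\nu(M)$. Using $M_\nu$ in place of $M_\nu^+$ thus costs at most $C\ell^4$ in free energy. The interaction between different boxes is at most $C(L/\ell)^2\ell^4d^{-3}$. Both errors are $O(\varepsilon_L)$. The product of the canonical states of the boxes, used as a trial state, gives

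$$\beta^{-1}\ln Z_{\{N\}}(0)\ge\tilde P(\mu)-C\varepsilon_L\ge P(\mu)-C\varepsilon_L,$$

which is eq. (26).

We may therefore apply eq. (24) with $r$ of order $\sqrt{\varepsilon_L}$. In the first admissible case its constants are uniform in $\mu\le\mu_1+1$.

*In the canonical ensemble, for arbitrary impurities, all large $L$, all $N\le n_1L^2$, and every $0<\eta<\min\{2,1/(\bar n\lambda_T^2)\}$,*

$$N_{\max}\le CL^{2-\eta\sigma/24}.\tag{27}$$

The interaction cannot be dropped from these statements, since the ideal gas with a point impurity does condense [4]. Thus the conclusion proposed in Ref. [3] can fail for the ideal gas, but it holds for every superstable interaction satisfying (4). This also answers the question of Ref. [4]: an arbitrarily weak repulsion destroys the condensate created by the impurity. The limit $L\to\infty$ is taken here at fixed $g>0$, so there is no conflict with the condensation recently announced for three-dimensional hard spheres without a field [21].

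We have proved upper bounds only. Hydrodynamic theory predicts the exponent $1/(n_s\lambda_T^2)$ in the superfluid phase, where $n_s$ is the superfluid density per unit area [22]. For a clean fluid $n_s$ is expected to approach $n$ as $T\to0$. If so, the numerical constant in our exponent cannot be improved, but we have no matching lower bound.

Finally, the field entered only through eqs. (3) and (6). Equations (24) and (25) therefore hold with the same proof for a slab of finite thickness and for a strictly two-dimensional gas. They also cover the Aharonov-Bohm vortex mentioned in Ref. [3], with the regular boundary condition. Its vector potential is a pure gauge over every square that avoids it, so every exponent below $1/(n\lambda_T^2)$ remains admissible.

---

[1] M. H. Anderson, J. R. Ensher, M. R. Matthews, C. E. Wieman and E. A. Cornell, Science **269**, 198 (1995).

[2] Z. Hadzibabic, P. Krüger, M. Cheneau, B. Battelier and J. Dalibard, Nature **441**, 1118 (2006).

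[3] R. Soldati and A. Zannoni, arXiv:cond-mat/0007080.

[4] R. M. Cavalcanti, P. Giacconi, G. Pupillo and R. Soldati, Phys. Rev. A **65**, 053606 (2002); arXiv:cond-mat/0111490.

[5] P. Giacconi, F. Maltoni and R. Soldati, Phys. Lett. A **279**, 12 (2001).

[6] P. C. Hohenberg, Phys. Rev. **158**, 383 (1967); G. V. Chester, M. E. Fisher and N. D. Mermin, Phys. Rev. **185**, 760 (1969); M. Bouziane and Ph. A. Martin, J. Math. Phys. **17**, 1848 (1976).

[7] D. Jasnow and M. E. Fisher, Phys. Rev. B **3**, 895 (1971).

[8] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992); C. Benassi, J. Fröhlich and D. Ueltschi, arXiv:1612.02478.

[9] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).

[10] S. Albeverio, R. Høegh-Krohn and L. Streit, J. Math. Phys. **18**, 907 (1977); S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988).

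[11] B. Muckenhoupt, Trans. Amer. Math. Soc. **165**, 207 (1972); E. B. Fabes, C. E. Kenig and R. P. Serapioni, Commun. Partial Differ. Equ. **7**, 77 (1982).

[12] B. Simon, J. Operator Theory **1**, 37 (1979); D. Hundertmark and B. Simon, J. Reine Angew. Math. **571**, 107 (2004).

[13] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[14] Y. M. Park, Commun. Math. Phys. **94**, 1 (1984); for Boltzmann statistics, R. Esposito, F. Nicolò and M. Pulvirenti, Ann. Inst. H. Poincaré A **36**, 127 (1982).

[15] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999); C. Hainzl, M. Lewin and J. P. Solovej, Adv. Math. **221**, 488 (2009); M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[16] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); W. M. Saslow, Phys. Rev. Lett. **36**, 1151 (1976).

[17] E. B. Davies, Amer. J. Math. **109**, 319 (1987).

[18] R. Bhatia, *Matrix Analysis* (Springer, 1997), Chap. II.

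[19] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[20] M. E. Fisher, Arch. Rational Mech. Anal. **17**, 377 (1964).

[21] OpenAI, *Bose-Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[22] J. W. Kane and L. P. Kadanoff, Phys. Rev. **155**, 80 (1967); V. L. Berezinskii, Sov. Phys. JETP **34**, 610 (1972); D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
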